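\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\qcal}{\mathcal{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
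\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Orthonormal bases with the least possible sup norm]
{Orthonormal bases of holomorphic sections with the least possible sup norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a positive Hermitian line bundle over a compact K\"ahler manifold $M$ of dimension $m$. We show that $H^0(M,L^k)$ has an orthonormal basis all of whose elements have, asymptotically as $k\to\infty$, the smallest sup norm possible for a single section of unit $L^2$ norm. This optimal bound is $\kappa_m\vol(M)^{-1/2}$, where $\kappa_m$ is given by an extremal problem in the Fock space of $\C^m$. We prove that $(m+1)/e<\kappa_m^2\le(1+o(1))\,m\log m$, and that $1.179<\kappa_1<1.209$.
\end{abstract}

\maketitle

\section{Introduction}

Ryll and Wojtaszczyk \cite{RW} found, in every degree, a homogeneous holomorphic polynomial on $\C^{m+1}$ whose sup norm on $S^{2m+1}$ is at most $C(m)$ times its $L^2$ norm. Bourgain \cite{Bo1,Bo2} obtained whole orthonormal bases of such polynomials for $m=1,2$. Shiffman \cite{Sh} posed the problem in the following generality. Let $(L,h)$ be a holomorphic line bundle over a compact complex manifold $M$ of dimension $m$, with a smooth Hermitian metric of positive curvature $\Theta_h$. Put
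$$\om=\tfrac i2\Theta_h,\qquad dV=\om^m/m!,\qquad d_k=\dim H^0(M,L^k),$$
and give $H^0(M,L^k)$ the inner product defined by $h^k$ and $dV$. Shiffman proved that there are $\beta d_k$ orthonormal sections with sup norms bounded independently of $k$, for some $\beta>0$. He conjectured that there is a full basis of this kind.

Marzo and Ortega-Cerd\`a \cite{MO} reached every $\beta<1$, with a bound depending on $\beta$. Full bases on all the spheres $S^{2m+1}$ were recently constructed by Gon\c calves, Ferreira and Radziwi\l\l\ \cite{GFR} and by Wang, Zhang and Zhu \cite{WZZ}. Sun \cite{Su} then proved Shiffman's conjecture, with a bound depending on $(M,L,h)$.

In this paper we find the best possible asymptotic bound. Let $\fcal$ be the space of bounded functions on $\C^m$ of the form $f(z)=F(z)e^{-|z|^2/2}$ with $F$ entire. We write $\av_X$ for the average over a set $X$, and $B_r$ for the ball $\{|z|<r\}$. Define $\kappa_m$ by
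\begin{equation}\label{kappa}
\kappa_m^{-2}=\sup\{\mcal(f): f\in\fcal,\ \|f\|_\infty\le1\},\qquad \mcal(f)=\limsup_{r\to\infty}\av_{B_r}|f|^2 .
\end{equation}

\begin{theo}\label{main}
Let $(L,h)\to(M,\om)$ be as above.
\begin{enumerate}
\item[(i)] There are orthonormal bases $s^k_1,\dots,s^k_{d_k}$ of the spaces $H^0(M,L^k)$ such that
$$\lim_{k\to\infty}\ \max_{1\le j\le d_k}\|s^k_j\|_\infty=\kappa_m\vol(M)^{-1/2}.$$
\item[(ii)] The bound cannot be lowered even for one section. If $s^k\in H^0(M,L^k)$ have unit $L^2$ norm, then $\liminf_{k\to\infty}\|s^k\|_\infty\ge\kappa_m\vol(M)^{-1/2}$.
\end{enumerate}
\end{theo}

The substance of the theorem is (i): asymptotically, a whole orthonormal basis can be as flat as the flattest section. For comparison, \cite[Theorem 4.1]{Sh} gives a bound $\kappa_m(\beta)\vol(M)^{-1/2}$ for $\beta d_k$ sections, with a constant that tends to infinity as $\beta$ approaches a threshold $\beta_m<1$. Theorem \ref{main} shows that the best constant does not depend on $\beta$, up to and including $\beta=1$. Our proof does not use \cite{GFR,Su,WZZ}.

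Sun's theorem allows any smooth volume form. We obtain the optimal bound in that setting too, for any continuous density. Here and below, $\vol(M)=\int_MdV$.

\begin{theo}\label{weight}
Let $\rho$ be a positive continuous function on $M$. The spaces $H^0(M,L^k)$ have bases $\{s^k_j\}$, orthonormal with respect to $\rho\,dV$, such that
\begin{equation}\label{upper}
\limsup_{k\to\infty}\ \max_j\|\rho^{1/2}s^k_j\|_\infty\le\kappa_m\vol(M)^{-1/2}.
\end{equation}
These bases are asymptotically optimal for the sup norm, since every sequence of bases orthonormal with respect to $\rho\,dV$ satisfies
\begin{equation}\label{lower}
\liminf_{k\to\infty}\ \max_j\|s^k_j\|_\infty\ge\kappa_m\big(\vol(M)\min\rho\big)^{-1/2}.
\end{equation}
\end{theo}

We do not know the value of $\kappa_m$ in closed form. The next theorem determines it up to a factor of order $\sqrt{\log m}$, and to within three percent for Riemann surfaces.

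\begin{theo}\label{bounds}
For every $m\ge1$,
\begin{equation}\label{Im}
\kappa_m^{-2}\le m\int_0^1te^{1-t}(1-t)^{m-1}\,dt<\frac e{m+1}.
\end{equation}
As $m\to\infty$ we have $\kappa_m^2\le(1+o(1))\,m\log m$. Moreover $1.179<\kappa_1<1.209$.
\end{theo}

For the hyperplane bundle over $\C\mathbb P^m$ with the Fubini--Study metric, Theorem \ref{main} reads as follows.

\begin{cor}\label{sphere}
Give $S^{2m+1}$ its invariant probability measure. Let $C_{m,k}$ be the least number such that the homogeneous holomorphic polynomials of degree $k$ on $\C^{m+1}$ have an orthonormal basis bounded by $C_{m,k}$ on $S^{2m+1}$. Then $C_{m,k}\to\kappa_m$ as $k\to\infty$.
\end{cor}

Thus on $S^3$ there are orthonormal bases bounded by $1.209$ in all large degrees. In high dimensions the limit is $m^{1/2+o(1)}$. The bound of \cite{WZZ} is $\exp(\frac12m\log m+O(m))$; unlike ours, it holds in every degree.

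As in \cite{Bo1,Sh}, we combine localized pieces using the characters of a finite group. Our pieces, however, are not monomials or peak sections. They are copies of one nearly extremal theta function. Such copies need not be orthogonal, and taking linear combinations would destroy the sharp bound. Instead we make \emph{tuples} of copies orthogonal, and place the members of a tuple in different parts of $M$. For this we substitute circulant matrices into an orthogonal design, a classical device for constructing Hadamard matrices \cite{GS}; see \cite{DR,Gh} for designs without zero entries.

This gives an approximate basis. We make it exact by a change that is small in the sup norm, using a unitary counterpart of Spencer's discrepancy theorem \cite{Sp}. Its proof adapts two ideas from discrepancy theory: random moves that spare the nearly violated constraints \cite{Ba,LM}, and the second-order analysis of a barrier potential \cite{PV}.

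\section{Background}\label{background}

We first describe the flat model. Let $\om_0=\frac i2\sum dz_j\wedge d\bar z_j$, and let $\mu$ be $\pi^{-m}$ times Lebesgue measure on $\C^m$. The Bargmann--Fock projector
$$\Pi g(z)=\int K(z,w)g(w)\,d\mu(w),\qquad K(z,w)=e^{i\Im(z\cdot\bar w)-|z-w|^2/2},$$
maps $L^\infty(\C^m)$ into $\fcal$ and is the identity on $\fcal$. It commutes with the magnetic translations
\begin{equation}\label{translations}
T_af(z)=e^{i\Im(z\cdot\bar a)}f(z-a),\qquad T_aT_b=e^{-i\Im(a\cdot\bar b)}T_{a+b}.
\end{equation}

Throughout, $\ell\ge2$ is a power of $2$, and
$$R=\sqrt{\pi\ell},\qquad\Lambda=R(\Z+i\Z)^m,\qquad Q=[0,R]^{2m},\qquad n=\ell^m=\mu(Q).$$
By \eqref{translations}, $\la\mapsto T_\la$ is a representation of $\Lambda$. Its fixed vectors in $\fcal$ form a space $E_\ell$ of theta functions. We give $E_\ell$ the inner product of $L^2(Q,\mu)$, in which $Q$ may be replaced by any translate. Unfolding the integral shows that $\sum_\la T_\la K(\cdot,z)$ is the reproducing kernel of $E_\ell$ at $z$. Its value on the diagonal is
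\begin{equation}\label{density}
\bcal_\ell(z)=\sum_{\la\in\Lambda}e^{-|\la|^2/2+2i\Im(z\cdot\bar\la)}.
\end{equation}
Hence $\dim E_\ell=\int_Q\bcal_\ell\,d\mu=n$, and $\bcal_\ell\to1$ uniformly as $\ell\to\infty$.

For an integer $q\ge3$ we use the cutoff function
\begin{equation}\label{cutoff}
\phi(z)=\min\{1,\ (q/R)\dist(z,\C^m\setminus Q)\}.
\end{equation}
It equals $1$ on all but a fraction at most $4m/q$ of $Q$. Let $a\in\C^m$, and let $f_\la\in\fcal$ satisfy $\|f_\la\|_\infty\le1$. Then
\begin{equation}\label{patch}
g=\sum_{\la\in\Lambda}\phi(\cdot-a-\la)f_\la\quad\text{satisfies}\quad\|g\|_\infty\le1,\quad\|\Pi g-g\|_\infty\le C_m\,q/R.
\end{equation}
Indeed, $|\Pi g(z)-g(z)|\le\int|K(z,w)|\sum_\la|\phi(w-a-\la)-\phi(z-a-\la)|\,d\mu(w)$. At most two terms of the sum are nonzero, and each is at most $q|z-w|/R$.

We now turn to $M$. Unless stated otherwise, $L^2$ norms and inner products of sections of $L^k$ will refer to the rescaled measure $d\mu_k=(k/\pi)^mdV$. Let $\Pi_k$ be the orthogonal projector onto $H^0(M,L^k)$, and let $K_k(x,y):L^k_y\to L^k_x$ be its kernel with respect to $\mu_k$. For nearby points, let $\mathcal P_{xy}:L_y\to L_x$ be parallel transport for the Chern connection along the shortest geodesic. We use two standard estimates, \cite[Theorem 1]{MM2} and \cite[Theorem 4.2.1]{MM1}; for the second see also \cite{BSZ}.

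\begin{prop}\label{kernel}
There are $C,c>0$ such that for large $k$ and all $x,y\in M$,
\begin{equation}\label{decay}
|K_k(x,y)|\le Ce^{-c\sqrt k\,\dist(x,y)}.
\end{equation}
For each fixed $r>0$, uniformly for $\dist(x,y)\le r/\sqrt k$,
\begin{equation}\label{near}
K_k(x,y)=e^{-k\dist(x,y)^2/2}\,\mathcal P_{xy}^{\otimes k}+o(1).
\end{equation}
\end{prop}

In particular $d_k=(1+o(1))\,\mu_k(M)$. For a continuous function $\chi$ on $M$, \eqref{decay} and Schur's test give
\begin{equation}\label{commutator}
\|\Pi_k\chi-\chi\Pi_k\|\to0\quad\text{as an operator on $L^\infty$ and on $L^2$.}
\end{equation}
For $\rho$ as in Theorem \ref{weight} we have, uniformly in $x$,
\begin{equation}\label{diagonal}
\sup\{\rho(x)|s(x)|^2: s\in H^0(M,L^k),\ \|\rho^{1/2}s\|_2=1\}=1+o(1).
\end{equation}
To see this, note that $\int\rho^{\pm1}|K_k(\cdot,x)|^2d\mu_k=\rho(x)^{\pm1}+o(1)$. The upper bound then follows from the reproducing formula and Cauchy--Schwarz, and the lower bound by testing on $K_k(\cdot,x)$.

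About each $x\in M$ there are holomorphic coordinates and a holomorphic frame $e_L$ with $\om=\om_0+O(|z|)$ and $|e_L|^2=\exp(-|z|^2+O(|z|^3))$, uniformly in $x$. If a holomorphic section is written as $s(z/\sqrt k)=F(z)e_L^{\otimes k}$, then $F$ is holomorphic and
\begin{equation}\label{rescale}
|s(z/\sqrt k)|=(1+o(1))\,|F(z)|e^{-|z|^2/2}\quad\text{for bounded }z.
\end{equation}
By Cauchy's estimates, there is $c'>0$ such that $|s|\ge\frac12\|s\|_\infty$ within distance $c'/\sqrt k$ of a maximum point of $|s|$. Let $x_1,\dots,x_{N'}$ be a maximal $c'/\sqrt k$-separated subset of $M$. Using also the sub-mean value inequality, we get a constant $C_0\ge1$ such that for large $k$ and all $s\in H^0(M,L^k)$,
\begin{equation}\label{sampling}
N'\le C_0d_k,\qquad\|s\|_\infty\le2\max_p|s(x_p)|,\qquad\sum_p|s(x_p)|^2\le C_0\|s\|_2^2.
\end{equation}

To carry functions from $\C^m$ to $M$ we use Darboux coordinates. Let $0<\de\le1$. A \emph{$\de$-chart} is a smooth embedding $\psi:O\to M$ of a finite disjoint union of open cubes in $\C^m$, such that $\psi^*\om=\om_0$ and $d\psi$ changes lengths by factors between $(1+\de)^{-1}$ and $1+\de$. Every point of $M$ lies in the image of a $\de$-chart. Indeed, a Darboux chart can be made isometric at its center by a linear symplectic map.

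For such a chart, $\psi^*L$ has curvature $\sum dz_j\wedge d\bar z_j$. By the Poincar\'e lemma it has a unit frame $e$ with connection form $\frac12\sum(z_jd\bar z_j-\bar z_jdz_j)$. For a function $g$ on $\C^m$, define a section $Jg$ of $L^k$ by
$$Jg(\psi(z))=g(\sqrt k\,z)\,e(z)^{\otimes k}\quad(z\in O),\qquad Jg=0\ \text{ off }\psi(O).$$
The map $J$ preserves pointwise norms, and identifies $L^2(\sqrt k\,O,\mu)$ isometrically with the $L^2$ sections over $\psi(O)$.

\begin{lem}\label{transplant}
Let $\psi$ be a $\de$-chart, and let $\chi\ge0$ be continuous with compact support in $\psi(O)$. Then, uniformly on $M$ and in $g\in L^\infty(\C^m)$,
$$|\Pi_k(\chi Jg)-\chi J\Pi g|\le(C_m\de\chi+o(1))\,\|g\|_\infty .$$
\end{lem}

\begin{proof}
By \eqref{commutator}, it suffices to bound $|\Pi_kJg-J\Pi g|$ by $(C_m\de+o(1))\|g\|_\infty$ at points $x=\psi(z/\sqrt k)$ of $\supp\chi$. Fix $r$, and let $y=\psi(w/\sqrt k)$ with $|z-w|\le r$. In the frame $e^{\otimes k}$, parallel transport from $y$ to $x$ along the image of the straight segment is multiplication by $e^{i\Im(z\cdot\bar w)}$. This path and the geodesic bound a surface of area $O(k^{-3/2})$, so the two transports in $L^k$ differ by $O(k^{-1/2})$. For large $k$, the number $\sqrt k\dist(x,y)$ lies between $(1+\de)^{-1}|z-w|$ and $(1+\de)|z-w|$. Hence, in this frame, \eqref{near} gives
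$$|K_k(x,y)-K(z,w)|\le C\de\,e^{-|z-w|^2/16}+o(1)$$
with an absolute constant $C$. By \eqref{decay}, the remaining parts of the two integrals are small uniformly in $k$ when $r$ is large. Let $k\to\infty$ and then $r\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{weight}}\label{theproof}

The bases are built in three steps:
\begin{enumerate}
\item find a nearly extremal theta function, and an orthogonal basis of vector-valued theta functions whose components are all copies of it;
\item transfer these to $M$, obtaining $d_k$ flat sections that are nearly holomorphic and nearly orthonormal;
\item round these sections to an orthonormal basis.
\end{enumerate}
The lower bounds are proved at the end of the section.

\subsection{Step 1: orthogonal tuples of flat theta functions}

Put
$$a(r)=\sup\{\av_{B_r}|f|^2: f\in\fcal,\ \|f\|_\infty\le1\}.$$
We first reduce \eqref{kappa} to periodic functions. Reductions of this kind are familiar from Abrikosov's problem, in which the $L^4$ norm replaces the sup norm \cite{AS,DS}.

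\begin{lem}\label{periodic}
We have $\kappa_m^{-2}=\inf_ra(r)>0$. If $\kappa>\kappa_m$, then for all large $\ell$ there is $v\in E_\ell$ with $\av_Q|v|^2=1$ and $\|v\|_\infty\le\kappa$.
\end{lem}

\begin{proof}
For $v\in E_\ell$ we have $\mcal(v)=\av_Q|v|^2$, so $\kappa_m^{-2}>0$. Let $a_*=\inf_ra(r)$. If $f\in\fcal$ and $\|f\|_\infty\le1$, magnetic translation shows that $a(r)$ bounds the average of $|f|^2$ over every ball of radius $r$. By Fubini's theorem $\mcal(f)\le a(r)$. Thus $\kappa_m^{-2}\le a_*$.

Now fix a large $\ell$ and take $q=\lfloor\sqrt R\rfloor$ in \eqref{cutoff}. Fubini's theorem also gives
$$\int_{B_r}|f|^2\,d\mu\le\mu(B_{r+\sqrt{2m}R})\,\sup_z\av_{z+Q}|f|^2.$$
Taking $r$ large and translating, we find $f\in\fcal$ with $\|f\|_\infty\le1$ and $\av_Q|f|^2\ge a_*-1/q$. Let $g=\sum_\la T_\la(\phi f)$. Then $\Pi g\in E_\ell$ and $\av_Q|g|^2\ge a_*-(4m+1)/q$. By \eqref{patch}, as $\ell\to\infty$,
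$$\|\Pi g\|_\infty\le1+o(1),\qquad\av_Q|\Pi g|^2\ge a_*-o(1).$$
This shows that $\kappa_m^{-2}\ge a_*$, and a multiple of $\Pi g$ serves as $v$.
\end{proof}

\begin{lem}\label{design}
Let $v\in E_\ell$ satisfy $\av_Q|v|^2=1$, and put $n'=n2^n$. Then $(E_\ell)^{n'}$ has an orthogonal basis $w_\nu=(w_\nu^1,\dots,w_\nu^{n'})$, $1\le\nu\le nn'$, such that
$$\|w_\nu^\alpha\|_\infty=\|v\|_\infty,\qquad\av_Q|w_\nu^\alpha|^2=1\qquad\text{for all }\nu,\alpha.$$
\end{lem}

\begin{proof}
Let $G=(\Z/\ell\Z)^m$ and $\zeta=e^{2\pi i/\ell}$. By \eqref{translations}, the operators $X_p=T_{Rp/\ell}$ and $Z_p=T_{iRp/\ell}$ define two unitary representations of $G$ on $E_\ell$, with
$$X_pZ_{p'}=\zeta^{p\cdot p'}Z_{p'}X_p.$$
The $X_p$ therefore permute the joint eigenspaces of $Z$ transitively, and every character of $G$ occurs. Since $\dim E_\ell=n=|G|$, these eigenspaces are lines. The antilinear involution $f^\dagger(z)=\overline{f(\bar z)}$ of $E_\ell$ satisfies $(T_af)^\dagger=T_{\bar a}f^\dagger$. So it commutes with the $X_p$ and preserves the line of $Z$-fixed vectors. Choose a unit vector $\vartheta_0=\vartheta_0^\dagger$ on this line. The vectors $\vartheta_p=X_p\vartheta_0$ form an orthonormal basis, and
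$$\vartheta_p^\dagger=\vartheta_p,\qquad Z_{p'}\vartheta_p=\zeta^{-p\cdot p'}\vartheta_p.$$

Next we construct an $n'\times n'$ matrix $D(x)$ in complex variables $x=(x_g)_{g\in G}$. Each of its entries will be one of the expressions $\pm x_g$, $\pm\bar x_g$, and
\begin{equation}\label{OD}
D(x)^*D(x)=2^n\|x\|^2I.
\end{equation}
Number the elements of $G$. If $g$ has number $j$, let
$$\Gamma_g=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(j-1)}\otimes\begin{pmatrix}0&x_g\\\bar x_g&0\end{pmatrix}\otimes I_2^{\otimes(n-j)}.$$
These Jordan--Wigner matrices are Hermitian and anticommute, and $\Gamma_g^2=|x_g|^2I$. Each row of $\Gamma_g$ has a single entry that is not identically zero, namely $\pm x_g$ or $\pm\bar x_g$. Let $P_g$, $g\in G$, be the $n$ permutation matrices of the regular representation of $(\Z/2\Z)^{\log_2n}$, in any order. They are commuting symmetric involutions, and their sum is the matrix of all ones. Let $\mathsf H=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)^{\otimes n}$, and set
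$$D(x)=\sum_gP_g\otimes\Gamma_g\mathsf H .$$
Its entries have the required form. Since $\sum_gP_g\otimes\Gamma_g$ is Hermitian with square $\|x\|^2I$, \eqref{OD} holds.

Write $v=\sum v_p\vartheta_p$ and $x^p=(v_{p+g})_{g\in G}$, so that $\|x^p\|^2=n$ for every $p$. For $\nu=(p',\beta)\in G\times\{1,\dots,n'\}$, define
$$w_\nu^\alpha=Z_{p'}\sum_{p\in G}D(x^p)_{\alpha\beta}\,\vartheta_p .$$
Each $w_\nu^\alpha$ equals $\pm Z_{p'}X_{-g}v$ or $\pm Z_{p'}X_{-g}v^\dagger$ for some $g$. It therefore has the same sup norm and $L^2$ norm as $v$. Finally, by \eqref{OD},
$$\sum_\alpha\langle w^\alpha_{(p',\beta)},w^\alpha_{(p'',\beta')}\rangle=\sum_p\zeta^{p\cdot(p''-p')}\big(D(x^p)^*D(x^p)\big)_{\beta'\beta}=nn'\,\de_{p'p''}\,\de_{\beta\beta'} .\qedhere$$
\end{proof}

The vectors $w_\nu/\sqrt{nn'}$ form an orthonormal basis. Hence, for functions $f^1,\dots,f^{n'}\in L^2(\mu)$ supported in one translate of $Q$,
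\begin{equation}\label{bessel}
\av_\nu\Big|\sum_\alpha\int f^\alpha\,\overline{w_\nu^\alpha}\,d\mu\Big|^2\le\sum_\alpha\|f^\alpha\|_2^2 .
\end{equation}
For the same reason, for all $\alpha$ and $z$,
\begin{equation}\label{tight}
\av_\nu|w_\nu^\alpha(z)|^2=\bcal_\ell(z).
\end{equation}

\subsection{Step 2: approximately orthonormal flat sections}

\begin{prop}\label{approx}
Let $\kappa>\kappa_m$ and $\de>0$, and write $N=d_k$. For all large $k$ there are continuous sections $u_1,\dots,u_N$ of $L^k$ such that
\begin{enumerate}
\item[(a)] $\|u_j\|_\infty\le\kappa$ and $\|\Pi_ku_j-u_j\|_\infty\le\de$ for every $j$;
\item[(b)] $\av_j|\langle f,u_j\rangle|^2\le(1+\de)\|f\|_2^2$ for every $f\in L^2(M,L^k)$;
\item[(c)] $\av_j|u_j(x)|^2\ge1-\de$ for every $x\in M$;
\item[(d)] $\|u_j\|_2^2\ge(1-\de)N$ for every $j$.
\end{enumerate}
\end{prop}

Condition (c) is required at every point. For this reason the places where the pieces of $u_j$ are joined will vary with $j$.

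\begin{proof}
It suffices to treat small $\de$ and to prove (a)--(d) with $C\de$ in place of $\de$, where $C$ depends only on $m$ and $\kappa$.

\smallskip
\noindent{\it Choices independent of $k$.}
Fix $q\ge1/\de$. Fix $\ell$ so large that $q/R\le\de$, that $\bcal_\ell\ge1-\de$, and that Lemma \ref{periodic} provides $v$. Let $w_\nu$ be given by Lemma \ref{design}. Cover $M$ by the images of $\de$-charts $\psi_1,\dots,\psi_{b_0}$, and take a subordinate partition of unity $\theta_1,\dots,\theta_{b_0}$. Fix an integer $t_0\ge b_0/\de$, and put
$$\eta=\frac{\de}{n'qt_0(b_0+1)},\qquad\Sigma=\{1,\dots,n'\}\times\{0,\dots,q-1\}.$$

We also need $\de$-charts $\psi^\sigma:O\to M$, $\sigma\in\Sigma$, with a common domain and disjoint images, together with a finite union $O'\subset O$ of closed cubes, such that
$$M'=\bigcup_\sigma\psi^\sigma(O')\quad\text{has volume at least }(1-\eta)\vol(M).$$
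To obtain them, choose disjoint compact sets $M_b$ in the images of the $\psi_b$, of total volume greater than $(1-\eta/2)\vol(M)$. Cover each $\psi_b^{-1}(M_b)$ by the cubes of a common fine grid that meet it. The interiors of all these cubes have disjoint images in $M$. Discard fewer than $n'q$ of them, divide the rest into $n'q$ equal groups, and translate the cubes of each group onto the components of a fixed set $O$. Let $O'$ consist of slightly smaller concentric closed cubes. We write $J_b$ and $J^\sigma$ for the maps $J$ attached to $\psi_b$ and $\psi^\sigma$.

Let $\theta_0:M\to[0,1]$ be continuous, equal to $1$ on $M'$, and compactly supported in $\bigcup_\sigma\psi^\sigma(O)$. Put $y_{-1}=0$ and $y_b=\theta_0+(1-\theta_0)(\theta_1+\dots+\theta_b)$ for $0\le b\le b_0$. For $1\le t\le t_0$, let
$$\chi_{b,t}(x)=\text{length of }\ [t_0y_{b-1}(x),\,t_0y_b(x)]\cap[t-1,t].$$
For each $t$, the functions $\chi_{0,t},\dots,\chi_{b_0,t}$ form a continuous partition of unity, with $\supp\chi_{b,t}\subset\supp\theta_b$ and $\chi_{0,t}=1$ on $M'$. For each $x$, and for all but at most $b_0$ values of $t$, one of the numbers $\chi_{b,t}(x)$ equals $1$.

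For $0\le c<q$ and $\la\in\Lambda$, put
$$\phi_{c,\la}(z)=\phi\Big(z-\la-\frac{cR}q(1+i,\dots,1+i)\Big).$$
This function is supported in $\la+2Q$. For each $z$, we have $\sum_\la\phi_{c,\la}(z)=1$ for all but at most $4m$ values of $c$, since each real coordinate excludes at most two values.

\smallskip
\noindent{\it The sections.}
For each index $\iota=(b,\la)$ and each triple $(\nu,c,t)$, define a piece $u_\iota^{\nu ct}$ by
\begin{align*}
u_{(0,\la)}^{\nu ct}&=\chi_{0,t}\sum_{\sigma=(\alpha,a)\in\Sigma}e^{2\pi iac/q}\,J^\sigma(\phi_{c,\la}w_\nu^\alpha),\\
u_{(b,\la)}^{\nu ct}&=\chi_{b,t}\,J_b(\phi_{c,\la}w_\nu^1)\qquad(b\ge1).
\end{align*}
Call $\iota$ \emph{good} if $b=0$ and $k^{-1/2}(\la+2Q)\subset O'$. The pieces with good index do not depend on $t$. Call $\iota$ \emph{bad} if it is not good and one of its pieces is nonzero. Let $N_g$ and $N_b$ be the numbers of good and bad indices.

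If $(b,\la)$ is bad, then $k^{-1/2}(\la+2Q)$ meets a fixed compact set of volume at most $\eta\vol(M)$. This set is $\overline O\setminus\operatorname{int}O'$ if $b=0$, and $\psi_b^{-1}(\supp\theta_b\setminus\operatorname{int}M')$ otherwise. A cell of $k^{-1/2}\Lambda$ has volume $(1+o(1))\vol(M)\,n/N$. Counting lattice points gives
\begin{equation}\label{count}
1-\eta-o(1)\le\frac{nn'qN_g}N\le1+o(1),\qquad\frac{nN_b}N\le(b_0+1)\eta+o(1).
\end{equation}

Let $\tau_0$ be the least integer with $\tau_0\ge\lceil N_g/t_0\rceil+N_b$ and $nn'qt_0\tau_0\ge N$. Assign to the good and bad indices distinct characters $\xi_\iota(t,\tau)$ of $\Z/t_0\Z\times\Z/\tau_0\Z$. We do this so that the frequency in $\tau$ of a bad index is shared by no other index, which the choice of $\tau_0$ permits. Define
$$u^{\nu ct\tau}=\sum_\iota\xi_\iota(t,\tau)\,u_\iota^{\nu ct}.$$
The number of these sections is $N_1=nn'qt_0\tau_0$. By \eqref{count} and the choice of $\eta$,
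\begin{equation}\label{N1}
N\le N_1\le(1+\de+o(1))N .
\end{equation}
We first verify (a)--(d) for this larger family.

\smallskip
\noindent{\it Proof of\/} (a).
Each section is a sum of terms $\chi Jg$, one for each of the charts $\psi_b$ and $\psi^\sigma$. The functions $\chi$ are nonnegative, add up to $1$, and come from a finite list independent of $k$. Each $g/\kappa$ has the form \eqref{patch}. Hence $\|u\|_\infty\le\kappa$, and Lemma \ref{transplant} and \eqref{patch} give $\|\Pi_ku-u\|_\infty\le C\de+o(1)$.

\smallskip
\noindent{\it Proof of\/} (b).
Expand $|\langle f,u^{\nu ct\tau}\rangle|^2$ and average over $(t,\tau)$. A cross term involving a bad index vanishes on averaging over $\tau$. A cross term between two good indices vanishes because the pieces do not depend on $t$ and the characters differ. Thus
\begin{equation}\label{cross}
\av_{\nu,c,t,\tau}|\langle f,u^{\nu ct\tau}\rangle|^2=\av_{\nu,c,t}\sum_\iota|\langle f,u_\iota^{\nu ct}\rangle|^2 .
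\end{equation}
Fix $t$. Write $\chi_{0,t}f=\sum_\sigma J^\sigma f^\sigma$ with $f^\sigma\in L^2(\sqrt k\,O,\mu)$, and put $\hat f_c^\alpha=\sum_ae^{-2\pi iac/q}f^{(\alpha,a)}$. Then
$$\langle f,u_{(0,\la)}^{\nu ct}\rangle=\sum_\alpha\int\phi_{c,\la}\hat f_c^\alpha\,\overline{w_\nu^\alpha}\,d\mu .$$
By \eqref{bessel} and Parseval's identity on $\Z/q\Z$,
$$\av_{\nu,c}\sum_\la|\langle f,u_{(0,\la)}^{\nu ct}\rangle|^2\le\frac1q\sum_{c,\alpha}\|\hat f_c^\alpha\|_2^2=\sum_\sigma\|f^\sigma\|_2^2=\|\chi_{0,t}f\|_2^2 .$$
For $b\ge1$, \eqref{bessel} with a single nonzero component bounds the corresponding sum by $\|\chi_{b,t}f\|_2^2$. Since $\sum_b\chi_{b,t}^2\le1$, the quantity \eqref{cross} is at most $\|f\|_2^2$.

\smallskip
\noindent{\it Proof of\/} (c).
Suppose that $\chi_{b,t}(x)=1$ for some $b$. Then
$$|u^{\nu ct\tau}(x)|=|w_\nu^\alpha(z)|\sum_\la\phi_{c,\la}(z),$$
where $z$ and $\alpha$ are determined by $x$ and $t$. By \eqref{tight}, the average of $|u^{\nu ct\tau}(x)|^2$ over the whole family is at least $(1-b_0/t_0)(1-4m/q)\min\bcal_\ell\ge1-C\de$.

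\smallskip
\noindent{\it Proof of\/} (d).
No other piece overlaps a good piece. Each good index contributes at least $n(1-4m\kappa^2/q)$ to $\|u\|_2^2$ in each of the $n'q$ charts $\psi^\sigma$. So (d) follows from \eqref{count}.

\smallskip
Finally, keep any $N$ of the $N_1$ sections. By \eqref{N1}, the bound in (b) grows by a factor at most $1+2\de$. Since $|u|\le\kappa$, the average in (c) decreases by at most $2\de\kappa^2$.
\end{proof}

\subsection{Step 3: rounding to an orthonormal basis}

This step is linear algebra. We write $f_1,\dots,f_N$ for the standard basis of $\C^N$.

\begin{prop}\label{round}
Let $C_1\ge1$ and $\ep>0$. For every sufficiently small $\de>0$, the following holds for all $N\ge N_0(C_1,\ep,\de)$. Let $e_1,\dots,e_{N'}\in\C^N$ satisfy $N'\le C_1N$ and $\sum_pe_pe_p^*\le I$. Let $A$ be an $N\times N$ matrix such that, for all $p$ and $j$,
$$\|A\|\le1-\de,\qquad\|e_p\|^2-\|A^*e_p\|^2\le C_1\de,\qquad1-\|Af_j\|^2\le C_1\de .$$
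Then there is a unitary matrix $W$ with
$$|\langle(W-A)f_j,e_p\rangle|\le\ep/\sqrt N\qquad\text{for all }p,j.$$
\end{prop}

\begin{proof}
In this proof $C$ denotes constants depending only on $C_1$ and $\ep$.

\smallskip
\noindent{\it The potential.}
For $\zeta\in\C$ let $\Psi(\zeta)=\big(|\zeta|^2/(1-|\zeta|^2)\big)^4$ if $|\zeta|<1$, and $\Psi(\zeta)=+\infty$ otherwise. For a parameter $t\ge\ep$ and a matrix $W$, put
$$\zeta_{pj}=t^{-1}\sqrt N\,\langle(W-A)f_j,e_p\rangle,\qquad\Psi_{pj}=\Psi(\zeta_{pj}).$$
Let $\eta=\de^{7/2}$. Let $\gcal$ be the list of the following $2(N+N')$ functions of $W$:
\begin{gather}
\frac1{\eta N}\sum_j\Psi_{pj},\qquad\frac1{\eta N}\sum_p\Psi_{pj},\label{type1}\\
\frac{\|e_p\|^2-\Re\langle W^*e_p,A^*e_p\rangle}{C_1\de},\qquad\frac{1-\Re\langle Wf_j,Af_j\rangle}{C_1\de}.\label{type2}
\end{gather}
For unitary $W$, write $a_p=W^*e_p$ and $S=I-\frac12(W^*A+A^*W)$. Then $\de I\le S\le2I$, and the numerators in \eqref{type2} are $\langle Sa_p,a_p\rangle$ and $\langle Sf_j,f_j\rangle$. So all $g\in\gcal$ are nonnegative on $U(N)$. Put
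$$\beta=3\log N,\qquad\Phi_t=\sum_{g\in\gcal}e^{\beta g},\qquad\Phi_*(t)=\min_{U(N)}\Phi_t .$$
The map $(t,W)\mapsto\Phi_t(W)$ is continuous into $(0,+\infty]$. By compactness of $U(N)$, so is $\Phi_*$.

Take a polar decomposition $A=W|A|$ with $W$ unitary. For this $W$ we have $S=I-|A|\le I-A^*A$, so the functions \eqref{type2} are at most $1$. The functions \eqref{type1} are also at most $1$ when $t$ is large. Hence $\Phi_*(t)\le\frac12e^{3\beta}$ for large $t$. We shall show that for all $t\ge\ep$,
\begin{equation}\label{bootstrap}
\Phi_*(t)\le e^{3\beta}\quad\Longrightarrow\quad\Phi_*(t)\le\tfrac12e^{3\beta}.
\end{equation}
By continuity, $\Phi_*(\ep)$ is then finite, which proves the proposition.

Fix $t$ with $\Phi_*(t)\le e^{3\beta}$, and let $W$ minimize $\Phi=\Phi_t$ on $U(N)$. Every $g\in\gcal$ is at most $3$ at $W$, that is,
\begin{equation}\label{apriori}
\sum_j\Psi_{pj},\ \sum_p\Psi_{pj}\le3\eta N,\qquad\langle Sa_p,a_p\rangle,\ \langle Sf_j,f_j\rangle\le3C_1\de .
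\end{equation}
Near $W$, the function $\Phi$ is smooth on the real vector space of all complex matrices. All derivatives below are taken in this space, at $W$. Write $d\Phi(WX)=\Re\tr(PX)$. Since $d\Phi(WX)=0$ for skew-Hermitian $X$, the matrix $P$ is Hermitian. Differentiating $\Phi(We^{i\tau H})$ twice at $\tau=0$ gives
\begin{equation}\label{second}
d^2\Phi(iWH,iWH)\ge\tr(PH^2)\qquad\text{for all Hermitian }H.
\end{equation}
Also $d\Phi(A-W)=-\tr(PS)$.

\smallskip
\noindent{\it A random direction.}
Let $Y=S+\frac\de2\sgn P$, so that $\frac\de2I\le Y\le3I$ and $Y\le2S$. A dot will denote the derivative in the direction $iWH$. Thus
$$\dot\zeta_{pj}=it^{-1}\sqrt N\,\langle Hf_j,a_p\rangle .$$
Regard the Hermitian matrices as a Euclidean space with inner product $\tr(HH')$. On this space, let $\qcal$ be the nonnegative operator with quadratic form $\qcal[H]=\sum_{p,j}\Psi_{pj}|\dot\zeta_{pj}|^2$, and define
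$$\ccal_0H=\frac{YHY}{\tr Y},\qquad\ccal=(\ccal_0^{-1}+\qcal)^{-1}.$$
Then $\|\ccal_0\|\le18/(\de N)$. Applying $0\le1-(1+x)^{-1}\le x$ to $\ccal_0^{1/2}\qcal\,\ccal_0^{1/2}$ gives
\begin{equation}\label{cov}
0\le\ccal_0-\ccal\le\ccal_0\qcal\,\ccal_0 .
\end{equation}
From now on $H$ is a centered Gaussian Hermitian matrix with covariance $\ccal$. Since $\qcal\le\ccal^{-1}$, a real linear functional $l$ satisfies
\begin{equation}\label{dual}
\E\,l(H)^2\le b\qquad\text{whenever }\ l(X)^2\le b\,\qcal[X]\ \text{ for all }X.
\end{equation}

The Gaussian with covariance $\ccal_0$ is $H_0=Y^{1/2}G\,Y^{1/2}/\sqrt{\tr Y}$, where $G$ is a standard Gaussian Hermitian matrix. The identities $\E\,GXG=(\tr X)I$ and $\E|\tr GX|^2=\tr X^*X$ give
$$\E H_0^2=Y,\qquad\E|\langle H_0f_j,a_p\rangle|^2=\langle Yf_j,f_j\rangle\langle Ya_p,a_p\rangle/\tr Y .$$
Using $\ccal\le\ccal_0$ and \eqref{apriori} for the first bound, and \eqref{dual} for the second, we get
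\begin{equation}\label{variance}
\E|\dot\zeta_{pj}|^2\le\min\{C\de,\ 2/\Psi_{pj}\}.
\end{equation}

We next compare $\E H^2$ with $Y$. A centered Hermitian matrix with covariance $\sum X_\alpha\otimes X_\alpha$ has expected square $\sum X_\alpha^2$. So the expected square is a linear and order-preserving function of the covariance. If $f_ja_p^*=X_{pj}+iX'_{pj}$ with $X_{pj},X'_{pj}$ Hermitian, then
$$\qcal=\frac N{t^2}\sum_{p,j}\Psi_{pj}\,(X_{pj}\otimes X_{pj}+X'_{pj}\otimes X'_{pj}).$$
Therefore \eqref{cov} yields
$$0\le Y-\E H^2\le\frac N{2t^2}\sum_{p,j}\Psi_{pj}\,(Z_{pj}Z_{pj}^*+Z_{pj}^*Z_{pj}),\qquad Z_{pj}=\frac{Yf_ja_p^*Y}{\tr Y}.$$
Now $Z_{pj}Z_{pj}^*+Z_{pj}^*Z_{pj}\le9(\tr Y)^{-2}\,Y(f_jf_j^*+a_pa_p^*)Y$. Moreover $\sum f_jf_j^*=I$ and $\sum a_pa_p^*\le I$. By the bounds \eqref{apriori} on the row and column sums of $(\Psi_{pj})$,
$$\|Y-\E H^2\|\le C\eta/\de^2\le\de/2$$
for small $\de$. Consequently
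\begin{equation}\label{trace}
\tr(P\,\E H^2)\ge\tr(PY)-\tfrac\de2\tr|P|=\tr(PS).
\end{equation}
For a function $F$ smooth near $W$, put
$$\lcal F=dF(A-W)+\E\,d^2F(iWH,iWH).$$
By \eqref{second} and \eqref{trace},
\begin{equation}\label{positive}
0\le\lcal\Phi=\beta\sum_{g\in\gcal}e^{\beta g}\big(\lcal g+\beta\,\E\dot g^2\big).
\end{equation}

\smallskip
\noindent{\it The drift.}
We claim that for every $g\in\gcal$,
\begin{equation}\label{drift}
\lcal g\le1-g,\qquad\E\dot g^2\le C(\de)\,N^{-1/2},
\end{equation}
where $C(\de)$ depends only on $C_1,\ep,\de$. A function $g$ of type \eqref{type2} is affine, so $\lcal g=g(A)-g(W)$, and $g(A)\le1$ by hypothesis. Its gradient has norm at most $1/\de$, so $\E\dot g^2\le\|\ccal_0\|/\de^2$. This proves \eqref{drift} for these functions.

For type \eqref{type1}, write $y=|\zeta|^2/(1-|\zeta|^2)$, so that $\Psi=y^4$. Differentiation gives
$$\zeta\cdot\nabla\Psi=8y^4(1+y),\qquad|\nabla\Psi|^2=64y^3(1+y)^3\,\Psi,\qquad\|d^2\Psi\|\le80y^3(1+y)^3 .$$
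The derivative of $\zeta_{pj}$ in the direction $A-W$ is $-\zeta_{pj}$. So by \eqref{variance},
$$\lcal\Psi_{pj}\le-8y^4(1+y)+80y^3(1+y)^3\min\{C\de,2y^{-4}\}.$$
If $y\le1$, the last term is at most $C\de y^3\le y^4+C\de^4$. If $y\ge1$, the minimum is at most $C\de^{3/4}/y$, so the last term is at most $y^5$ for small $\de$. In both cases $\lcal\Psi_{pj}\le-\Psi_{pj}+C\de^4$. Summing over a row or a column gives $\lcal g\le-g+C\de^4/\eta\le1-g$.

By the Cauchy--Schwarz inequality, with the sums taken over the same row or column,
$$\dot g^2\le\frac{\qcal[H]}{(\eta N)^2}\sum64y^3(1+y)^3\le\frac{C\,\qcal[H]}{(\eta N)^2}\sum\big(1+\Psi_{pj}^{3/2}\big)\le\frac{C\,\qcal[H]}{\eta^2\sqrt N}.$$
The last step uses \eqref{apriori}. Now \eqref{dual} completes the proof of \eqref{drift}.

For large $N$ we have $\beta\,\E\dot g^2\le\frac12$, so \eqref{positive} gives $\sum_ge^{\beta g}(g-\frac32)\le0$. If some $g$ were at least $2$ at $W$, it would follow that
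$$\tfrac12e^{2\beta}\le\tfrac32\,|\gcal|\,e^{3\beta/2}.$$
This is false for large $N$, because $e^{\beta/2}=N^{3/2}$ and $|\gcal|\le4C_1N$. Hence $\Phi(W)\le|\gcal|e^{2\beta}\le\frac12e^{3\beta}$, which is \eqref{bootstrap}.
\end{proof}

The lower bounds rest on the following lemma.

\begin{lem}\label{local}
Let $b,\chi\ge0$ be continuous functions on $M$. Then, uniformly over sections $s\in H^0(M,L^k)$ with $|s|^2\le b$,
$$\int_M\chi|s|^2\,dV\le\kappa_m^{-2}\int_M\chi b\,dV+o(1).$$
\end{lem}

\begin{proof}
Fix $r>0$. We claim that the average of $|s|^2$ over the geodesic ball $B(x,r/\sqrt k)$ is at most $a(r)b(x)+o(1)$, uniformly in $x$ and $s$. If not, take counterexamples with centers converging to some $x\in M$, and rescale them as in \eqref{rescale}. By Montel's theorem, a subsequence converges locally uniformly to a function $f\in\fcal$ with $|f|^2\le b(x)$ and $\av_{B_r}|f|^2>a(r)b(x)$. This contradicts the definition of $a(r)$.

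Multiply the claimed inequality by $\chi(x)$ and integrate. The volumes of the balls are asymptotically equal, so Fubini's theorem gives $\int\chi|s|^2dV\le a(r)\int\chi b\,dV+o(1)$. Now apply Lemma \ref{periodic}.
\end{proof}

\begin{proof}[Completion of the proof of Theorems \ref{main} and \ref{weight}]
We first prove \eqref{upper}. Fix $\kappa>\kappa_m$ and $\ep>0$. Let $C_1=\max\{C_0,12\}$, with $C_0$ as in \eqref{sampling}. Choose $\de\le\min\{\ep,1/12\}$ small enough for Proposition \ref{round}. For large $k$, take $u_1,\dots,u_N$ from Proposition \ref{approx}, and put $\tilde u_j=\Pi_k(\rho^{-1/2}u_j)$. By (a) and \eqref{commutator},
\begin{equation}\label{tilde}
\|\rho^{1/2}\tilde u_j-u_j\|_\infty\le2\de,\qquad\|\rho^{1/2}\Pi_k\rho^{-1/2}\|_{L^2\to L^2}\le1+o(1).
\end{equation}

Give $H^0(M,L^k)$ the inner product $\langle\cdot,\cdot\rangle_\rho$ of $L^2(\rho\,d\mu_k)$, and identify it isometrically with $\C^N$. Define $A$ by
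$$Af_j=(1-2\de)N^{-1/2}\,\tilde u_j .$$
By (b) and duality, the map $f_j\mapsto N^{-1/2}u_j$ into $L^2(M,L^k)$ has norm at most $\sqrt{1+\de}$. So \eqref{tilde} gives $\|A\|\le(1-2\de)(1+\de)\le1-\de$. By (d) and \eqref{tilde}, $\|Af_j\|^2\ge1-12\de$.

Identify the fibers of $L^k$ at the points $x_p$ of \eqref{sampling} isometrically with $\C$. Define $e_p$ by
$$\langle s,e_p\rangle_\rho=c_0\,\rho(x_p)^{1/2}s(x_p),\qquad c_0^2=\frac{\min\rho}{C_0\max\rho}\le1 .$$
Then $\sum e_pe_p^*\le I$ by \eqref{sampling}, and $\|e_p\|^2\le c_0^2(1+\de)$ by \eqref{diagonal}. By (c) and \eqref{tilde},
$$\|A^*e_p\|^2=c_0^2(1-2\de)^2\av_j\rho(x_p)|\tilde u_j(x_p)|^2\ge c_0^2(1-10\de).$$
So Proposition \ref{round} applies and gives a unitary $W$. The sections $\sqrt N\,(W-A)f_j$ are holomorphic, and are bounded by $\ep/(c_0\sqrt{\min\rho})$ at the points $x_p$. By \eqref{sampling}, \eqref{tilde} and (a),
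$$\sqrt N\,\|\rho^{1/2}Wf_j\|_\infty\le\kappa+2\de+C'\ep,$$
where $C'$ depends only on $C_0$ and $\rho$. The sections $s_j^k=(k/\pi)^{m/2}Wf_j$ form an orthonormal basis with respect to $\rho\,dV$, and $(k/\pi)^m/N\to\vol(M)^{-1}$. For each $k$, choose an orthonormal basis that minimizes $\max_j\|\rho^{1/2}s_j^k\|_\infty$. Since $\kappa>\kappa_m$ and $\ep>0$ were arbitrary, these bases satisfy \eqref{upper}.

Next suppose that sections $s^k$ of unit norm in $L^2(dV)$ satisfy $\|s^k\|_\infty\le B$ for infinitely many $k$. Lemma \ref{local} with $b=B^2$ and $\chi=1$ gives $1\le\kappa_m^{-2}B^2\vol(M)$. This proves Theorem \ref{main}(ii). Together with \eqref{upper} for $\rho=1$, it proves Theorem \ref{main}(i).

Finally, suppose that bases orthonormal with respect to $\rho\,dV$ are bounded by $B$ for infinitely many $k$. By \eqref{diagonal}, $\av_j|s_j^k|^2\to(\rho\vol(M))^{-1}$ uniformly. Averaging Lemma \ref{local} over $j$ gives
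$$\int_M\frac{\chi}{\rho\vol(M)}\,dV\le\kappa_m^{-2}B^2\int_M\chi\,dV$$
for every continuous $\chi\ge0$. Concentrating $\chi$ at a minimum point of $\rho$ gives \eqref{lower}.
\end{proof}

\begin{rem}
Optimality forces equidistribution. For bases satisfying \eqref{upper}, apply Lemma \ref{local} with $b=\kappa^2/(\rho\vol(M))$ and let $\kappa\searrow\kappa_m$. Every weak limit of probability measures $|s^k_{j_k}|^2\rho\,dV$, $k\to\infty$, is then at most $dV/\vol(M)$, and so equals it. Hence these bases have the uniform equidistribution property asked for in \cite[Section 1]{Su}.
\end{rem}

\section{Universal bounds}

We now prove Theorem \ref{bounds}. For \eqref{Im} we compare a theta function with the radial function $\sqrt e\,ze^{-|z|^2/2}$. The comparison is a maximum principle for the gradient, in the manner of Modica \cite{Mo}.

\begin{lem}\label{gradient}
Let $v\in E_\ell$ be nonzero with $\|v\|_\infty<1$. Define $r:\C^m\to[0,1)$ by $|v|^2=r^2e^{1-r^2}$. Then $|\nabla r|\le1$ wherever $v\ne0$.
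\end{lem}

\begin{proof}
Move a point where $v\ne0$ to the origin by a magnetic translation. Cauchy's estimate on the unit ball then shows that $|\nabla|v||\le\sqrt e$ at that point. Thus
$$|\nabla r|\le e^{r^2/2}/(1-r^2),$$
and the right side tends to $1$ as $r\to0$. If $\sup|\nabla r|>1$, then by periodicity the supremum is attained at a point $z_0$ with $r(z_0)>0$.

Restrict $r$ to the complex line through $z_0$ in the direction of $\nabla r(z_0)$. From now on, derivatives are taken in this real plane. The function $P=|\nabla r|^2$ has a local maximum at $z_0$, with $P(z_0)>1$. The equation $\Delta\log|v|^2=-4$ becomes
$$\Delta r=\frac Pr+\frac{2r(P-1)}{1-r^2}.$$
At $z_0$ we have $\nabla P=0$, so the $2\times2$ Hessian of $r$ annihilates $\nabla r$. Hence, at $z_0$,
$$|\nabla^2r|^2=(\Delta r)^2>\frac{P^2}{r^2},\qquad\nabla r\cdot\nabla\Delta r=-\frac{P^2}{r^2}+\frac{2P(P-1)(1+r^2)}{(1-r^2)^2}>-\frac{P^2}{r^2}.$$
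Therefore $\frac12\Delta P=|\nabla^2r|^2+\nabla r\cdot\nabla\Delta r>0$ at a local maximum of $P$, which is impossible.
\end{proof}

\begin{proof}[Proof of \eqref{Im}]
Let $g(t)=te^{1-t}$ and $I_m=m\int_0^1g(t)(1-t)^{m-1}dt$. Since $g(t)<et$ for $t>0$, we have $I_m<e/(m+1)$. By Lemma \ref{periodic}, it suffices to show that $\av_Q|v|^2\le I_m$ for $v$ as in Lemma \ref{gradient}.

Put $t=r^2$ and $u=\log|v|^2=\log g(t)$. Off the zero set of $v$,
$$\Delta u=-4m,\qquad\nabla t\cdot\nabla u=4(1-t)|\nabla r|^2\le4(1-t).$$
Let $F$ be smooth and nondecreasing on $[0,1]$, and zero near $0$. The divergence of the smooth periodic field $F(t)\nabla u$ has mean zero, so
\begin{equation}\label{stein}
\av_Q\big[(1-t)F'(t)-mF(t)\big]\ge0 .
\end{equation}
The zero set of $v$ has measure zero. Cutting off $F'$ near $0$ and using dominated convergence, we extend \eqref{stein} to all smooth nondecreasing $F$ with $F(0)=0$. Take
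$$F(t)=\int_0^1\big[g(t+(1-t)y)-I_m\big](1-y)^{m-1}\,dy .$$
Then $F(0)=0$, and $F$ is nondecreasing because $g$ is. Also $(1-t)^mF(t)=\int_t^1(g(y)-I_m)(1-y)^{m-1}dy$, so that $(1-t)F'-mF=I_m-g$. Thus \eqref{stein} says that $\av_Q|v|^2\le I_m$.
\end{proof}

\begin{proof}[Proof of the upper bound for large $m$]
We use the moment method, as is done for random tensors in \cite{DM}. Choose the power of two $\ell$ with $\log m\le\ell<2\log m$. By \eqref{density},
$$\max\bcal_\ell\le\Big(\sum_{j\in\Z}e^{-\pi\ell j^2/2}\Big)^{2m}=1+o(1)\qquad(m\to\infty).$$
Let $p=\lceil m\log m\rceil$, and let $v$ be uniformly distributed on the sphere $\av_Q|v|^2=1$ in $E_\ell$. Then
$$\E|v(z)|^{2p}=\frac{n^p\,p!\,(n-1)!}{(n+p-1)!}\,\bcal_\ell(z)^p\le p!\,\bcal_\ell(z)^p .$$
So some $v$ on this sphere has $\av_Q|v|^{2p}\le p!\,(\max\bcal_\ell)^p$. The ball $B=\{|w|^2\le m/p\}$ fits in a translate of $Q$. Magnetic translation and the sub-mean value inequality give
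$$|v(z)|^{2p}\int_Be^{-p|w|^2}d\mu(w)\le\int_{z+B}|v|^{2p}\,d\mu\le\ell^m\av_Q|v|^{2p}.$$
The integral on the left is at least $e^{-m}(m/p)^m/m!\ge(ep)^{-m}$. Hence
$$\kappa_m^2\le\|v\|_\infty^2\le(ep\ell)^{m/p}\,(p!)^{1/p}\max\bcal_\ell=(1+o(1))\,m\log m,$$
because $(ep\ell)^{m/p}\to e$ and $(p!)^{1/p}\sim p/e$.
\end{proof}

\subsection{Numerical values for $\kappa_m$}

For $m=1$, \eqref{Im} gives $\kappa_1\ge(e-2)^{-1/2}>1.179$. For the upper bound we use the hexagonal lattice $\Gamma\subset\C$ of covolume $\pi$. For $\gamma=(2\pi/\sqrt3)^{1/2}(j_1+j_2e^{i\pi/3})\in\Gamma$, write $\nu(\gamma)=j_1^2+j_1j_2+j_2^2$.

By \eqref{translations}, $\gamma\mapsto(-1)^{\nu(\gamma)}T_\gamma$ is a representation of $\Gamma$. The computation leading to \eqref{density} shows that its fixed vectors in $\fcal$ form a line, spanned by a function $f$ with $\mcal(f)=1$ and
$$|f(z)|^2=\sum_{j\ge0}(-x)^jS_j(z),\qquad S_j(z)=\sum_{\nu(\gamma)=j}e^{2i\Im(z\bar\gamma)},\qquad x=e^{-\pi/\sqrt3}=0.163033\ldots$$
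The values of $\nu$ below $7$ are $0,1,3,4$. Since $|S_j|\le6j$ for $j\ge1$, the terms with $j\ge7$ contribute less than $2\cdot10^{-4}$.

Take three shortest vectors of $\Gamma$ with sum zero. The values at $z$ of the corresponding exponentials can be written as $a\bar b$, $b\bar c$, $c\bar a$, where $|a|=|b|=|c|=1$ and $abc=1$. Put $s=a+b+c$, so that $|s|\le3$. Then $S_1=|s|^2-3$, and
\begin{align*}
S_3&=2\Re(a^3+b^3+c^3)=2\Re s^3-6|s|^2+6\ge6-12|s|^2,\\
S_4&=|a^2+b^2+c^2|^2-3=|s^2-2\bar s|^2-3\le25|s|^2-3 .
\end{align*}
Since $12x^3+25x^4<x$, it follows that
$$|f|^2\le1+3x-6x^3-3x^4+2\cdot10^{-4}<1.4612<1.209^2 .$$
This completes the proof of Theorem \ref{bounds}.

The products $f(z_1)\cdots f(z_m)$ show that $\kappa_m^2<1.4612^m$. With \eqref{Im}, we obtain
$$1.179<\kappa_1<1.209,\qquad1.332<\kappa_2<1.462,\qquad1.467<\kappa_3<1.767 .$$
We leave two questions open. Is the hexagonal theta function extremal for $\kappa_1$? Is the factor $\log m$ in Theorem \ref{bounds} necessary? By Theorem \ref{main}, the corresponding questions for orthonormal bases, on every $M$, are now questions about a single entire function.

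\end{document}
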